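# Leader election using random walks: a short proof of the fixed-point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Kabluchko and Marynych characterized the nondecreasing sequences whose law is invariant under thinning by a random walk followed by rescaling. Each is the image of one Galton–Watson limit sequence under an independent semi-selfsimilar process. We give a one-page proof, free of estimates, in which this process is defined by an explicit formula. The proof does not need the $\xi\log\xi$ condition, which answers a question of these authors. It also covers the infinite-mean case, where we show that continuity of the limit law is necessary and is not automatic.

## 1 Introduction

Infinitely many players stand in a row at positions $1,2,\dots$ In each round of the leader-election procedure of Alsmeyer, Kabluchko and Marynych [1], the players at positions $R(1)<R(2)<\cdots$ stay and close ranks, and all others drop out. Here $R(0)=0$ and $R(j)=\xi_1+\dots+\xi_j$, where the $\xi_i$ are independent copies of an $\mathbb N$-valued random variable $\xi$ with $\mathbb P\{\xi=1\}<1$. A geometric $\xi$ gives the familiar election by coin tossing.

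Let $R^{(1)},R^{(2)},\dots$ be the independent copies of $R$ used in successive rounds. The $j$-th survivor of round $n$ started at position $R^{(1)}\circ\dots\circ R^{(n)}(j)$. Reversing the order of composition gives a sequence with the same law,
$$Z_n(j):=R^{(n)}\circ\dots\circ R^{(1)}(j),\qquad Z_0(j):=j .$$
The processes $(Z_n(j)-Z_n(j-1))_{n\ge0}$, $j\in\mathbb N$, are independent Galton–Watson processes (GWP) with one ancestor and offspring variable $\xi$. In the cases considered below, $Z_n(\cdot)$ converges after normalization to a sequence $Y$. For a suitable $a\in(0,1)$, this limit satisfies the stochastic fixed-point equation
$$(X_j)_{j\ge1}\ \overset d=\ (aX_{R(j)})_{j\ge1},\qquad R\text{ independent of }X. \tag{1}$$
By a *solution* we mean a random sequence $0\le X_1\le X_2\le\cdots$ of finite numbers satisfying (1).

The main result of [1] is that every solution has the law of $(G(Y_j))_{j\ge1}$ for an independent, nondecreasing, semi-selfsimilar process $G$. There, $G$ is obtained from an almost sure vague limit of random measures. That argument needs summable uniform error bounds for the random walks, a density theorem, and continuity of the law of $Y_j$. The bounds and the density theorem are proved separately for finite and for infinite mean; see [1, Sections 3.1 and 4.1].

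The purpose of this note is to avoid that analysis. We drive $X$ and $Y$ by the same random walks and plot one against the other at every level of the recursion. The plots increase with the level, and $G$ is read off from their union. Omitting the first $m$ plots does not change the union, so $G$ is independent of the first $m$ walks for every $m$. From branching theory we use only the convergence theorems needed to define $Y$.

The stationary coupling from which we start is the one used in [1]. It is also standard in work on Tsirelson's equation in discrete time [7, 9], from which we borrow the term *strong solution*. In particular, Hirayama and Yano [7, Theorem 1.1] represent all solutions through the noise and an independent initial datum when the state space is compact and the products of the noise converge. We do not use their result.

Section 2 states the results. Section 3 contains the complete proof for finite mean, and Section 4 treats infinite mean. An example is given in the Appendix.

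## 2 Results

Write $Z_n:=Z_n(1)$ and $\mathbb R^+:=[0,\infty)$. A process $G:\mathbb R^+\to\mathbb R^+$ is *semi-selfsimilar* with factor $a$ if
$$(G(at))_{t\ge0}\ \overset{f.d.d.}{=}\ (aG(t))_{t\ge0}. \tag{2}$$
Replacing $a$ by $1/a$ gives the same property.

### 2.1 The case when $\mathbb E\xi<\infty$

Let $\mu:=\mathbb E\xi\in(1,\infty)$. By the Seneta–Heyde theorem, there are constants $c_n>0$ such that
$$c_{n+1}/c_n\to\mu\qquad\text{and}\qquad Z_n/c_n\to Z_\infty\in(0,\infty)\quad\text{a.s.} \tag{3}$$
If $\mathbb E\xi\log\xi<\infty$, we take $c_n=\mu^n$, as the Kesten–Stigum theorem allows. Both theorems can be found in [3, Section I.10], and both are trivial for constant $\xi$.

**Theorem 2.1.** *Let $\mu\in(1,\infty)$ and let $X$ be a solution to (1) with $a=1/\mu$. Then there are independent copies $Z_\infty^{(1)},Z_\infty^{(2)},\dots$ of $Z_\infty$ and a nondecreasing process $G:\mathbb R^+\to\mathbb R^+$, independent of them and satisfying (2), such that*
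$$(X_j)_{j\ge1}\ \overset d=\ \big(G(Z_\infty^{(1)}+\dots+Z_\infty^{(j)})\big)_{j\ge1}.$$

For $\mathbb E\xi\log\xi<\infty$ this is [1, Theorem 2.6]. For $\mathbb E\xi\log\xi=\infty$ it settles the question left open in [1, Remark 2.7].

### 2.2 The case when $\mathbb E\xi=\infty$

As in [1], we assume Davies' condition
$$x^{-\alpha-\gamma(x)}\le\mathbb P\{\xi\ge x\}\le x^{-\alpha+\gamma(x)},\qquad x\ge x_0. \tag{4}$$
Here $0<\alpha<1$, the function $\gamma\ge0$ is nonincreasing, $x^{\gamma(x)}$ is nondecreasing, and $\int_{x_0}^\infty\gamma(\exp(e^x))\,dx<\infty$. Davies [4] proved that under this condition
$$\alpha^n\log Z_n\to Z_\infty^*\in(0,\infty)\quad\text{a.s.} \tag{5}$$

**Theorem 2.2.** *Assume (4) and let $a=\alpha$. Put $Y_j:=Z_\infty^{(*,1)}\vee\dots\vee Z_\infty^{(*,j)}$, where the $Z_\infty^{(*,i)}$ are independent copies of $Z^*_\infty$.*

*(a) Suppose that $Z_\infty^*$ has a continuous law. Then for every solution $X$ there is a nondecreasing right-continuous process $G:\mathbb R^+\to\mathbb R^+$, independent of the $Z_\infty^{(*,i)}$ and satisfying (2), such that $(X_j)_{j\ge1}\overset d=(G(Y_j))_{j\ge1}$.*

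*(b) Suppose that $Z_\infty^*$ has an atom. Then some solution does not have the law of $(G(Y_j))_{j\ge1}$ for any random function $G$.*

Part (a) is [1, Theorem 2.13] with one hypothesis made explicit. In [1], continuity of the law of $Z_\infty^*$ is quoted beforehand as a consequence of (4), and it is needed there to pass to the limit. It does hold for the Sibuya law, where $Z^*_\infty$ is exponential, but not in general.

**Proposition 2.3.** *There is a law satisfying (4) with $\alpha=1/2$ for which $Z_\infty^*$ has an atom.*

Thus [1, Theorem 2.13] is false if (4) is read as its only hypothesis, and part (a) proves it for exactly those laws for which it is true. Part (b) and Proposition 2.3 serve only to establish this point. They are not used in the proofs of Theorems 2.1 and 2.2(a).

## 3 Proofs in the finite-mean case

### 3.1 Auxiliary results about the recursion

In this subsection, $a\in(0,1)$ and the law of $\xi$ are arbitrary.

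**Lemma 3.1.** *Let $X$ be a solution. On a suitable probability space there are copies $X^{(0)},X^{(1)},\dots$ of $X$ and independent copies $R^{(1)},R^{(2)},\dots$ of $R$ such that*
$$X^{(k)}_j=aX^{(k+1)}_{R^{(k+1)}(j)},\qquad k\ge0,\ j\ge1. \tag{6}$$
*Moreover, the sequence $V_k:=(X^{(k)},R^{(k+1)})$, $k\ge0$, is stationary, and $(V_k)_{k\ge m}$ is independent of $(R^{(1)},\dots,R^{(m)})$ for every $m$.*

*Proof.* Fix $n$ and take a copy $X^{(n)}$ of $X$ independent of $R^{(1)},\dots,R^{(n)}$. Define $X^{(n-1)},\dots,X^{(0)}$ by (6), and let $Q_n$ be the law of $(V_0,\dots,V_{n-1})$.

By (1), $X^{(n-1)}$ is again a copy of $X$, and it is independent of $R^{(1)},\dots,R^{(n-1)}$. Hence $(V_0,\dots,V_{n-2})$ has law $Q_{n-1}$. So does $(V_1,\dots,V_{n-1})$, by construction. Kolmogorov's extension theorem therefore yields a stationary sequence satisfying (6).

The independence holds because, for every $n>m$, the vector $(V_m,\dots,V_{n-1})$ was built from $X^{(n)},R^{(m+1)},\dots,R^{(n)}$ alone. ∎

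A *strong solution* is a nondecreasing sequence of the form $Y=\Phi(R^{(1)},R^{(2)},\dots)$, with $\Phi$ measurable, such that the shifted sequences
$$Y^{(k)}:=\Phi(R^{(k+1)},R^{(k+2)},\dots)$$
satisfy the recursion (6) almost surely. By shifting, it suffices to check this for $k=0$. A nonnegative strong solution solves (1), since $Y^{(1)}$ is a copy of $Y$ independent of $R^{(1)}$.

**Proposition 3.2.** *In the setting of Lemma 3.1, let $Y$ be a strong solution with $Y_1>0$ a.s. Then there is a nondecreasing process $G:\mathbb R^+\to\mathbb R^+$, independent of $(R^{(n)})_{n\ge1}$ and satisfying (2), such that almost surely*
$$G(Y_j)\le X^{(0)}_j\le G(Y_j+),\qquad j\ge1. \tag{7}$$
*If $Y$ is a.s. strictly increasing, then $G(Y_j)=X_j^{(0)}$ a.s. for all $j$.*

*Proof.* Consider the planar sets
$$\Gamma_k:=\big\{(a^kY^{(k)}_j,\ a^kX^{(k)}_j):j\ge1\big\},\qquad k\ge0 .$$
Both coordinates obey (6), so the $j$-th point of $\Gamma_k$ is the $R^{(k+1)}(j)$-th point of $\Gamma_{k+1}$. Hence, outside a null set, $\Gamma_0\subset\Gamma_1\subset\cdots$. Let $\Gamma$ be the union of these sets and define
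$$\boxed{\,G(t):=\inf\{x:\ (y,x)\in\Gamma,\ y\ge t\},\qquad t\ge0.\,}$$
This process is nonnegative and nondecreasing. As a countable infimum, it is jointly measurable in $(t,\omega)$. It is also finite: by (6), the positive variable $L:=\sup_jY_j$ satisfies $L\overset d=aL$, which forces $L=\infty$ a.s.

*Interpolation.* Fix $(y,x)\in\Gamma$. By definition, $G(y)\le x$. Any other point $(y',x')\in\Gamma$ lies with $(y,x)$ in a common $\Gamma_k$, along which both coordinates are nondecreasing in $j$. Thus $y'>y$ implies $x'\ge x$, and so $G(y+)\ge x$.

If $Y$ is strictly increasing, then so is every $Y^{(k)}$. In that case $y'=y$ implies $x'=x$, and hence $G(y)=x$. Applying these facts to the points of $\Gamma_0$ gives (7) and the last assertion.

*Independence.* For every $m$ we have $\Gamma=\bigcup_{k\ge m}\Gamma_k$. Therefore each $G(t)$ is a.s. equal to a measurable function of $(V_k)_{k\ge m}$. By Lemma 3.1, $G$ is independent of $(R^{(1)},\dots,R^{(m)})$. Since $m$ is arbitrary, $G$ is independent of the whole sequence $(R^{(n)})_{n\ge1}$.

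*Semi-selfsimilarity.* Let $\Gamma'$ and $G'$ be constructed in the same way from the shifted sequence $(V_{k+1})_{k\ge0}$. Then $a\Gamma'=\bigcup_{k\ge1}\Gamma_k=\Gamma$, so $G(at)=aG'(t)$ for all $t$. By stationarity, $G'$ and $G$ have the same finite-dimensional distributions. This proves (2). ∎

### 3.2 Proof of Theorem 2.1

Define $Y_j:=\lim_{n}Z_n(j)/c_n$. Applying (3) to each ancestor gives
$$Y_j=Z_\infty^{(1)}+\dots+Z_\infty^{(j)},$$
where the summands are independent copies of $Z_\infty$ and are functions of the walks. Thus $Y$ is positive and strictly increasing.

Let $Z'_n(j)$ be defined like $Z_n(j)$, but from $R^{(2)},R^{(3)},\dots$ Then
$$Z_{n+1}(j)=Z'_n\big(R^{(1)}(j)\big). \tag{8}$$
Dividing by $c_{n+1}$ and letting $n\to\infty$ gives $Y_j=\mu^{-1}Y^{(1)}_{R^{(1)}(j)}$. So $Y$ is a strong solution, and Proposition 3.2 provides the required $G$, with $X^{(0)}_j=G(Y_j)$ a.s. for all $j$. ∎

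## 4 Proofs in the infinite-mean case

### 4.1 Proof of Theorem 2.2(a)

Define $Y_j:=\lim_n\alpha^n\log Z_n(j)$. The logarithm of a sum of $j$ positive terms differs from that of the largest term by at most $\log j$. By (5), $Y$ is therefore the sequence of running maxima in the theorem. Equation (8) gives $Y_j=\alpha Y^{(1)}_{R^{(1)}(j)}$, so $Y$ is a positive strong solution. Let $G$ be given by Proposition 3.2.

The process $G$ has at most countably many discontinuities, and these are determined by its values at the rationals. The variable $Y_j$ is independent of $G$ and has a continuous law. By Fubini's theorem, $G$ is a.s. continuous at $Y_j$. Now (7) gives $X_j^{(0)}=G(Y_j)=G(Y_j+)$ a.s., and the process $t\mapsto G(t+)$ has all the required properties. ∎

**Remark 4.1.** If $\mu<\infty$ and $\xi$ is not constant, then $Z_\infty$ has a continuous law [2]. The last paragraph then shows that $G$ can be taken right-continuous in Theorem 2.1 as well.

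### 4.2 Proof of Theorem 2.2(b)

Keep $Y$ from Section 4.1. We construct a solution with fewer ties than $Y$.

The generating function $f(s):=\mathbb Es^\xi$ is an increasing bijection of $[0,1]$, with $f(s)<s$ on $(0,1)$. Denote its iterates by $f_m$, $m\in\mathbb Z$. For $s\in(0,1)$, the sequence $f_{-n}(s)^{Z_n(j)}$, $n\ge0$, is the bounded martingale of Heyde [6] and Grey [5]. Its limit $M_j(s)$ has mean $s^j$, is nondecreasing in $s$, and is nonincreasing in $j$. By (8),
$$M_j(s)=M^{(1)}_{R^{(1)}(j)}\big(f_{-1}(s)\big)\quad\text{a.s.}, \tag{9}$$
where the superscript again denotes the shift of the walks.

Choose $y$ such that $A:=\{Y_1=y\}$ has positive probability, and put $\varphi(s):=\mathbb E[M_1(s)\mathbf 1_A]$. For $s<t$ we have $0\le\varphi(t)-\varphi(s)\le t-s$. Also, $\mathbb P(A)-(1-s)\le\varphi(s)\le s$. By the intermediate value theorem, we can fix $s$ with $0<\varphi(s)<\mathbb P(A)$. Then
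$$\mathbb P(A\cap\{M_1(s)>0\})>0\qquad\text{and}\qquad\mathbb P(A\cap\{M_1(s)<1\})>0. \tag{10}$$

Put $s_m:=f_{-m}(s)$ and
$$X_j:=Y_j+\sum_{m\in\mathbb Z}\alpha^{-m}\big(1-M_j(s_m)\big).$$
The $m$-th term has mean at most $\alpha^{-m}\min\{1,j(1-s_m)\}$. As $m\to\infty$, we have $s_m\uparrow1$ and $(1-s_m)/(1-s_{m+1})\to f'(1-)=\infty$. Hence the series converges a.s. Every term is nondecreasing in $j$, and (9) shows that $X$ is a strong solution.

Let $(\widetilde Y,\widetilde M)$ be the analogue of $(Y_1,M_1(s))$ for the descendants of ancestor $2$ alone. It is an independent copy of that pair, and
$$Y_2=Y_1\vee\widetilde Y,\qquad M_2(s)=M_1(s)\widetilde M.$$
By (10), the event $\{Y_1=\widetilde Y=y,\ M_1(s)>0,\ \widetilde M<1\}$ has positive probability. On it, $Y_1=Y_2$ but $X_1<X_2$. On the other hand, $X_1=X_2$ always implies $Y_1=Y_2$. For any random function $G$ we conclude that
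$$\mathbb P\{X_1=X_2\}<\mathbb P\{Y_1=Y_2\}\le\mathbb P\{G(Y_1)=G(Y_2)\}.\qquad∎$$

## 5 Appendix

*Proof of Proposition 2.3.* We round a Pareto variable so that the GWP can follow a deterministic sequence closely. This kind of behavior is familiar from the irregular processes of Schuh and Barbour [8].

Let $\mathbb P\{\eta>x\}=x^{-1/2}$ for $x\ge1$, and put
$$b_n:=2^{2^n+2n+2},\qquad K_n:=2^{n^2}.$$
Then $b_n=2^n\sqrt{b_{n+1}}$ and $K_{n+1}=2^{2n+1}K_n$. For $n\ge7$ we also have $b_nK_n^2<b_{n+1}$. Define $h(x):=b_n$ if $x\in[b_n,b_nK_n^2]$ for some $n\ge7$, and $h(x):=\lfloor x\rfloor$ for all other $x\ge1$. The function $h$ is nondecreasing and $h(x)\le x$. Let $\xi:=h(\eta)$.

*Davies' condition.* If $b_n<x\le b_{n+1}$ with $n\ge7$, then $h(2xK_n^2)\ge x$. Hence
$$(2x)^{-1/2}K_n^{-1}\le\mathbb P\{\xi\ge x\}\le x^{-1/2}.$$
Since $\log x\ge2^n\log2$, we have $\sqrt2K_n\le\exp(\sqrt{\log x})$ for large $x$. So (4) holds with $\alpha=1/2$ and $\gamma(x)=(\log x)^{-1/2}$.

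*The atom.* Put $J_n:=[b_n,b_nK_n]$. Fix $n\ge7$, write $b:=b_{n+1}$, and condition on $Z_n=z\in J_n$. Then $2^n\le zb^{-1/2}\le2^nK_n$, and $Z_{n+1}=h(\eta_1)+\dots+h(\eta_z)$ with independent copies $\eta_i$ of $\eta$. This sum lies in $J_{n+1}$ unless one of the following events occurs.

- All $\eta_i$ are smaller than $b$. This has probability at most $\exp(-zb^{-1/2})\le\exp(-2^n)$.
- Some $\eta_i$ exceeds $bK_{n+1}^2$. This has probability at most $zb^{-1/2}/K_{n+1}\le2^{-n-1}$.
- The sum $\sum_{i\le z}(\eta_i\wedge b)$ exceeds $bK_{n+1}$. Since $\mathbb E(\eta\wedge b)\le2\sqrt b$, Markov's inequality bounds this probability by $2zb^{-1/2}/K_{n+1}\le2^{-n}$.

Thus $\mathbb P\{Z_{n+1}\in J_{n+1}\mid Z_n=z\}\ge1-3\cdot2^{-n}$. Moreover, $\mathbb P\{Z_7=b_7\}>0$, because $\xi$ takes both values $1$ and $b_7$ with positive probability. By the Markov property,
$$\mathbb P\{Z_n\in J_n\text{ for all }n\ge7\}\ \ge\ \mathbb P\{Z_7=b_7\}\prod_{n\ge7}(1-3\cdot2^{-n})\ >\ 0.$$
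On this event, $2^{-n}\log Z_n\to\log2$. Hence $\mathbb P\{Z_\infty^*=\log2\}>0$. ∎

## References

[1] G. Alsmeyer, Z. Kabluchko and A. Marynych. Leader election using random walks. *ALEA Lat. Am. J. Probab. Math. Stat.* 13 (2016), 1095–1122. Statement numbers refer to arXiv:1607.08731.

[2] K. B. Athreya. On the absolute continuity of the limit random variable in the supercritical Galton–Watson branching process. *Proc. Amer. Math. Soc.* 30 (1971), 563–565.

[3] K. B. Athreya and P. E. Ney. *Branching Processes*. Springer, 1972.

[4] P. L. Davies. The simple branching process: a note on convergence when the mean is infinite. *J. Appl. Probab.* 15 (1978), 466–480.

[5] D. R. Grey. Almost sure convergence in Markov branching processes with infinite mean. *J. Appl. Probab.* 14 (1977), 702–716.

[6] C. C. Heyde. Extension of a result of Seneta for the super-critical Galton–Watson process. *Ann. Math. Statist.* 41 (1970), 739–742.

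[7] T. Hirayama and K. Yano. Strong solutions of Tsirelson's equation in discrete time taking values in compact spaces with semigroup action. arXiv:1005.0038.

[8] H.-J. Schuh and A. D. Barbour. On the asymptotic behaviour of branching processes with infinite mean. *Adv. Appl. Probab.* 9 (1977), 681–723.

[9] K. Yano and M. Yor. Around Tsirelson's equation, or: The evolution process may not explain everything. arXiv:0906.3442.
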